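# Garbling Formulas in Quasi-Linear Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** A garbling of a function encodes each input separately, so that the pieces reveal the output and nothing else. Without cryptographic assumptions, the best size bound we know for a formula of size $s$ is $s\cdot 2^{O(\sqrt{\log s})}$, and it dates from 2003. Quasi-linear size was known for balanced Boolean formulas. We show that every arithmetic formula over a finite ring, and hence every Boolean formula with binary gates, has a perfectly private garbling of size $O(s\log^2 s)$, whatever its shape.

We also consider formulas whose gates are arbitrary functions on a constant-size alphabet, that is, constant-state dynamic programs on trees. Earlier methods lose a polynomial factor on these, and we obtain size $s^{1+o(1)}$. The same bound follows for Boolean circuits of bounded treewidth. Both results rest on a tree decomposition used for massively parallel dynamic programming.

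## 1 Introduction

Garbling is the standard way to remove interaction from secure computation. It gives protocols with one message per party [FKN94], protocols with a constant number of rounds [IK00], and cryptographic primitives of constant depth [AIK06]. In each case the cost is governed by the size of the garbling.

Under cryptographic assumptions, Yao's construction [Yao86] has size proportional to that of the circuit, up to a factor depending on the security parameter. Without assumptions, the general constructions of polynomial size apply to formulas and branching programs. Even for formulas, the right size is not known.

**Model.** A *garbling*, or decomposable randomized encoding, of a function $f(x_1,\dots,x_n)$ is a tuple
$$\big(e_0(r),\ e_1(x_1;r),\ \dots,\ e_n(x_n;r)\big),$$
where $r$ is uniform in a finite set. It must be *correct*: a decoder recovers $f(x)$ from the tuple, for all $x$ and $r$. It must also be *private*: the distribution of the tuple depends only on $f(x)$. Both conditions are exact throughout this paper. The *size* is the total length of the tuple.

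Cramer, Fehr, Ishai and Kushilevitz [CFIK03] obtained size $s\cdot2^{O(\sqrt{\log s})}$ for formulas of size $s$. Kolesnikov [Kol05] garbled Boolean formulas at a cost of about $d^2$ bits for a leaf of depth $d$, which is quasi-linear when the formula is balanced. This leaves the question of whether polylogarithmic overhead is possible for every formula. One obstacle is depth. The known ways to rebalance a formula copy its subformulas, and they lose more than a polylogarithmic factor [BB94, BCE95].

Bateni, Behnezhad, Derakhshan, Hajiaghayi and Mirrokni [BBDHM18] met the same obstacle when parallelizing dynamic programs on deep trees. They cut the tree into pieces with a constant number of outer edges. Each piece is replaced by *partial data*, which describe its dependence on the unknown values entering it. The pieces are then merged on a schedule of logarithmic depth, and no part of the input is copied.

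In this paper we let such a schedule dictate how a formula is randomized. This answers the question affirmatively, with overhead $O(\log^2 s)$. It also gives almost-linear size for every fixed finite set of gates.

### 1.1 Related Work

Kilian [Kil88] showed how to garble a product in a finite group. With Barrington's theorem [Bar89], this gives polynomial size for formulas. Cleve [Cle91] simulated formulas over $\{+,\times\}$ by programs of length $s^{1+\varepsilon}$, and his method underlies the bound of [CFIK03]. Ishai and Kushilevitz [IK00, IK02] encoded branching programs with quadratic overhead, by multiplying a matrix on both sides by random matrices. Ball et al. [BHILM20] proved lower bounds of $\Omega(n^2/\log n)$ for explicit functions. See [App17] for a survey.

For other gate sets, one can rewrite each gate using binary gates, or use the information-theoretic version of Yao's construction. In general, both multiply the cost by a constant at every level. They give size $s^c$, for some $c>1$ that depends on the gates.

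**Ideas we borrow.** Our decomposition lemma is a variant of the partitioning lemma of [BBDHM18], which belongs to the tradition of tree contraction [MR85]. Elimination orders of logarithmic height are classical [BGHK95]. Two-sided randomization and the additive splitting of entries come from [IK00, IK02, AIK06]. What we add is a pair of sparse groups that already suffices for privacy.

For general gates we use reversible register programs in the style of Ben-Or and Cleve [BC92], and the dirty control bit of [BBC+95]. Potechin [Pot17] showed that a very wide branching program needs only a constant number of passes over its inputs. Cook and Mertz [CM22] gave four-pass programs, and Applebaum and Arkis [AA18] used related amortization in secret sharing. Lemma 6.1 is a version of this phenomenon that can be composed along the schedule.

### 1.2 Organization

Section 2 states the results and sketches their proofs. Section 3 defines the classes of formulas, and Section 4 gives the tree decomposition. Sections 5 and 6 prove the two theorems. Section 7 treats circuits of bounded treewidth.

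## 2 Main Results & Techniques

**Arithmetic formulas.** Our main result covers sums and products over any finite ring, commutative or not.

> **Theorem 1 (Main Result).** Every arithmetic formula of size $s\ge2$ over a finite ring has a garbling that consists of $O(s\log^2 s)$ ring elements. Encoding and decoding take $O(s\log^2 s)$ ring operations. In particular, every Boolean formula of size $s$ with binary gates has a garbling of $O(s\log^2 s)$ bits.

A formula that depends on $s$ distinct inputs needs at least $s$ bits. So the Boolean bound is optimal up to the factor $\log^2 s$.

**Proof sketch.** We write the formula as a sparse matrix $M$, on which Gaussian elimination leaves the output in the last entry. Multiplying $M$ by random triangular matrices hides everything else, but it makes the matrix dense.

The schedule orders the rows and columns as a forest of height $O(\log s)$. The triangular matrices supported on ancestor–descendant pairs form two groups. We show that $M=L_xDU_x$, where $L_x$ and $U_x$ lie in these groups and $D$ depends only on the output. Random elements of the two groups therefore give perfect privacy. Each leaf affects only a block of side $O(\log s)$ in the randomized matrix.

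**Finite-state formulas.** Now let each gate be an arbitrary function on an alphabet of constant size. This class includes Boolean formulas over every fixed finite basis, and tree automata run on a public tree with private labels.

> **Theorem 2.** Fix an integer $q$. Every finite-state formula of size $s$ over an alphabet of $q$ symbols has a garbling of $s\cdot2^{O(\log s/\log\log s)}$ bits.

**Proof sketch.** The partial data of a piece form a table of constant size. The schedule is therefore itself a formula of depth $O(\log s)$, over a larger alphabet. We evaluate it by a reversible program and apply Kilian's randomization.

A level-by-level simulation would repeat each child a constant number of times at every level, at polynomial cost. We instead cut the schedule into blocks of $k$ levels. With $2^{O(k)}$ bits of memory, a whole block needs only a constant number of repetitions of each child, independent of $k$. We take $k=\Theta(\log\log s)$.

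## 3 Formula Classes

A *formula* is a rooted tree in which every inner node, or *gate*, has two ordered children. Its *size* is its number of leaves. Each leaf carries a public function of one input, and constants are allowed.

**Definition 3.1 (Arithmetic formula).** Let $R$ be a finite ring with identity. In an arithmetic formula, the leaves take values in $R$ and every gate is $+$ or $\times$.

Over $\mathbb F_2$, every binary Boolean gate has the form $(u+a)(v+b)+c$ or $au+bv+c$, for constants $a,b,c$. A Boolean formula of size $s$ is thus an arithmetic formula of size $O(s)$.

**Definition 3.2 (Finite-state formula).** Let $Q$ be a finite set. In a finite-state formula, the leaves take values in $Q$ and every gate is an arbitrary function $Q\times Q\to Q$.

A gate with a constant number of inputs can be simulated by binary gates that collect its arguments into a tuple. This enlarges the alphabet to another constant size.

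We prove Theorem 1 through branching programs. A *branching program* over $R$ is a directed acyclic multigraph whose edges carry input-dependent labels in $R$. It has a source $\sigma$ with no entering edges and a sink $\tau\ne\sigma$ with no leaving edges. Its other vertices are *inner*. Its *value* is the sum, over all paths from $\sigma$ to $\tau$, of the ordered product of the labels on the path.

**Definition 3.3 (Layout).** A layout of width $w$ for a branching program is a tree of maximum degree three, with a bag $B_\nu$ of at most $w$ vertices at each node $\nu$. It must satisfy three conditions.

1. The nodes whose bags contain a given vertex form a nonempty subtree.
2. Every edge is assigned to one node whose bag contains both of its ends.
3. The labels of all edges assigned to a node depend on a single input.

**Claim 3.4.** An arithmetic formula of size $s$ is the value of a branching program that has a layout of width $3$ with $2s-1$ nodes.

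*Proof.* Give the root the pair $(\sigma,\tau)$. A sum gate passes its pair to both children. A product gate with pair $(a,b)$ creates a vertex $m$, and passes $(a,m)$ to its left child and $(m,b)$ to its right child. A leaf with pair $(a,b)$ becomes an edge $a\to b$, labeled by the value of the leaf.

Sums are parallel compositions and products are series compositions. By induction, the graph is acyclic and has the required value.

Use the formula tree as the layout. The bag of a node holds its pair and the vertex it creates, if any. Each pair lies in the parent's bag, which gives Condition 1. Assigning every edge to its leaf gives Conditions 2 and 3. ∎

## 4 Tree Decomposition

**Overview.** We build one merging schedule and use it twice. For a branching program it gives an order on the vertices. For a finite-state formula it gives an equivalent shallow formula.

### 4.1 Merging Schedules

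A *piece* of a tree $T$ is a connected set of nodes. Its *outer edges* are the edges with exactly one end in it. A *schedule* is a binary tree of pieces. Its root is $T$, its leaves are single nodes, and each larger piece is split into its two children by deleting one edge.

**Lemma 4.1.** Every tree with $t\ge2$ nodes and maximum degree three has a schedule of depth $O(\log t)$ in which every piece has at most four outer edges.

The proof is in Appendix A.

### 4.2 Ordering a Branching Program

A partial order $\preceq$ is a *forest order of height at most $h$* if, for every $v$, the set ${\uparrow}v=\{u:u\succeq v\}$ is a chain with at most $h$ elements.

**Lemma 4.2.** Suppose a branching program has a layout of width $w$ with $t\ge2$ nodes. Then its vertices have a forest order of height $O(w\log t)$ in which any two vertices of a bag are comparable.

*Proof.* Take the schedule of Lemma 4.1 for the layout tree. The *home* of a vertex $v$ is the smallest piece that contains all nodes whose bags contain $v$. Put $u\preceq v$ if the home of $u$ is strictly contained in the home of $v$. Order vertices with the same home by a fixed numbering.

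At most $w$ vertices have a given home $P$. This is clear if $P$ is a single node. Otherwise, the subtree of any such vertex meets both children of $P$. It therefore contains both ends of the deleted edge, so all these vertices lie in one bag.

The pieces that contain a given piece are nested, and there are $O(\log t)$ of them. Hence every ${\uparrow}v$ is a chain of size $O(w\log t)$. Two vertices of $B_\nu$ have homes that contain $\nu$, so they are comparable. ∎

### 4.3 Balancing a Finite-State Formula

**Lemma 4.3.** A finite-state formula of size $s\ge2$ over $Q$ is equivalent to one of size $2s-1$ and depth $O(\log s)$ over an alphabet $\Sigma\supseteq Q$ that depends only on $Q$.

*Proof.* Take the schedule of Lemma 4.1 for the formula tree. Each piece has a top node and at most four edges to children outside the piece. Its *partial data* is the table that maps the values entering on these edges, listed from left to right, to the value of the top node. Let $\Sigma$ be the set of all functions $Q^j\to Q$ with $0\le j\le4$.

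The table of a single gate is a constant. The table of a single leaf is its value. When a piece splits into an upper and a lower piece, its table is obtained by substituting the lower table into a fixed argument of the upper table. This is a fixed partial function $\Sigma\times\Sigma\to\Sigma$, which we extend arbitrarily.

The schedule is thus a formula over $\Sigma$ with one leaf for each of the $2s-1$ original nodes. Its root computes the table of the whole tree, which is the original output. ∎

## 5 Garbling Arithmetic Formulas

We prove the following more general statement.

**Proposition 5.1.** A branching program over $R$ with a layout of width $w$ and $t\ge2$ nodes has a garbling of $O(tw^2\log^2t)$ ring elements. Given the labels, encoding and decoding take $O(tw^3\log^2t)$ ring operations.

### 5.1 A Sparse Factorization

Restrict the order of Lemma 4.2 to the inner vertices, and add a greatest element $\star$. Call the resulting set $J$, and let $h=O(w\log t)$ be its height. All matrices below are indexed by $J$. Row $\star$ stands for $\sigma$, and column $\star$ stands for $\tau$.

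Let $A_{uv}$ be the sum of the labels of the edges from $u$ to $v$. Since the graph is acyclic, $A_{vv}=0$ for inner $v$. Let $M$ be $A$ with these diagonal zeros replaced by $-1$. For $y\in R$, let $D(y)$ be the diagonal matrix with $-1$ at every inner vertex and $y$ at $\star$. Define
$$
\begin{aligned}
\mathcal L&=\{L:\ L_{vv}=1\text{ for all }v,\ \ L_{uv}=0\text{ unless }u\succeq v\},\\
\mathcal U&=\{U:\ U_{vv}=1\text{ for all }v,\ \ U_{uv}=0\text{ unless }u\preceq v\}.
\end{aligned}
$$

Both sets are closed under multiplication, because $\preceq$ is a partial order. Each element is $I-N$ with $N$ nilpotent, and its inverse $I+N+N^2+\cdots$ has the same pattern. So both sets are groups. A uniform element is drawn by choosing its free entries independently and uniformly.

**Lemma 5.2.** For every input $x$ with value $y$, there are $L_x\in\mathcal L$ and $U_x\in\mathcal U$ such that $M=L_x\,D(y)\,U_x$.

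*Proof.* We eliminate the inner vertices one at a time, always choosing a minimal remaining one. We maintain three properties.

- Each eliminated vertex has $-1$ on the diagonal, and zeros elsewhere in its row and column.
- The rest of the matrix is the matrix of a branching program with value $y$.
- Every edge of that program joins comparable elements of $J$.

These hold initially by Lemma 4.2. Let $p$ be the next vertex, and let $A$ now refer to the current program. By minimality, every neighbor of $p$ lies above $p$.

For each $u\succ p$, add $A_{up}$ times row $p$ to row $u$, multiplying on the left. This is left multiplication by an element of $\mathcal L$. Since the pivot is $-1$, it clears the off-diagonal entries of column $p$. It also adds $A_{up}A_{pv}$ to entry $(u,v)$, for all $u,v\succ p$.

Next, for each $v\succ p$, add column $p$ times $A_{pv}$ to column $v$, multiplying on the right. This is right multiplication by an element of $\mathcal U$. It clears the off-diagonal entries of row $p$ and changes nothing else.

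The remaining matrix describes the program in which $p$ is deleted and each path $u\to p\to v$ is replaced by an edge labeled $A_{up}A_{pv}$. This program has the same value. It is still acyclic, so the diagonal entries of its inner vertices are still $-1$. The ends of a new edge lie in the chain ${\uparrow}p$, so they are comparable.

At the end only $\sigma$ and $\tau$ remain, and the matrix is $D(y)$. Thus $LMU=D(y)$ for some $L\in\mathcal L$ and $U\in\mathcal U$. Take their inverses. ∎

**Lemma 5.3.** Given $Y=L\,D(y)\,U$ with unknown $L\in\mathcal L$ and $U\in\mathcal U$, one can compute $y$ with $O(|J|h^2)$ ring operations.

*Proof.* Process the inner vertices in an order that extends $\preceq$. At vertex $p$, add $Y_{up}Y_{pv}$ to $Y_{uv}$ for all $u,v\succ p$. We claim that, for unprocessed $u$ and $v$,
$$Y_{uv}=\sum_{p'\text{ unprocessed}}L_{up'}\,D(y)_{p'p'}\,U_{p'v}.$$

This holds initially. When $p$ is reached, it is the only unprocessed element that is $\preceq p$. Hence $Y_{up}=-L_{up}$ and $Y_{pv}=-U_{pv}$. The update adds $L_{up}U_{pv}$, which cancels the term $p'=p$. That term vanishes unless $u,v\succeq p$, so the claim is preserved. At the end, $Y_{\star\star}=y$. ∎

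### 5.2 The Encoding

Charge each inner vertex to one node whose bag contains it. For a node $\nu$, let $M^\nu$ contain the labels of the edges assigned to $\nu$, and the diagonal entries $-1$ of the vertices charged to $\nu$. Then $M=\sum_\nu M^\nu$, and each $M^\nu$ depends on a single input.

The inner vertices of $B_\nu$, together with $\star$, form a chain. Let $C_\nu$ be the set of elements at or above the least element of this chain. Then $|C_\nu|\le h$. For $L\in\mathcal L$ and $U\in\mathcal U$ we have
$$(LM^\nu U)_{uv}=\sum_{a,b}L_{ua}\,M^\nu_{ab}\,U_{bv}.$$
A nonzero term needs $a$ and $b$ in that chain, with $u\succeq a$ and $v\succeq b$. So $LM^\nu U$ vanishes outside $C_\nu\times C_\nu$.

> **Algorithm 1: Garbling a branching program.**
>
> 1. Draw $L\in\mathcal L$ and $U\in\mathcal U$ uniformly and independently.
> 2. Independently for each position $(u,v)$, draw masks $Z^\nu_{uv}$, one for each $\nu$ with $u,v\in C_\nu$. The masks are uniform subject to having sum zero.
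> 3. For each node $\nu$, output the $C_\nu\times C_\nu$ block of $LM^\nu U+Z^\nu$.

*Proof of Proposition 5.1.* Each block depends on the randomness and on a single input, so the output is decomposable. It has at most $th^2$ elements.

*Correctness.* Adding the blocks gives $Y=LMU$. By Lemma 5.2,
$$Y=(LL_x)\,D(y)\,(U_xU).$$
Lemma 5.3 then recovers $y$.

*Privacy.* For fixed $x$, the matrices $LL_x$ and $U_xU$ are independent and uniform in their groups. So the distribution of $Y$ depends only on $y$. Given $L$ and $U$, the elements output at position $(u,v)$ are uniform subject to having sum $Y_{uv}$, independently across positions. The whole output can therefore be sampled from $Y$ alone.

*Cost.* Each $M^\nu$ is supported on $O(w)$ rows and columns, so its block takes $O(wh^2)$ operations to compute. Decoding takes $O(twh^2)$ operations, because $|J|\le tw+1$. ∎

*Proof of Theorem 1.* Combine Claim 3.4 with Proposition 5.1. For Boolean formulas, take $R=\mathbb F_2$. ∎

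Every output element has degree at most three in the leaf values and the random ring elements. This is the form used by the constant-round protocols of [IK00, CFIK03].

**Corollary 5.4.** Acceptance of $n\ge2$ private letters by a public deterministic automaton with $w$ states has a garbling of $O(nw^2\log^2n)$ bits.

*Proof.* Let $R$ be the ring of $w\times w$ matrices over $\mathbb F_2$, and let $T(a)$ be the transition matrix of letter $a$. Let the first row of $S$ mark the start state, and let the first column of $F$ mark the accepting states. All other entries of $S$ and $F$ are zero.

The product $S\,T(x_1)\cdots T(x_n)\,F$ has the acceptance bit in entry $(1,1)$ and zeros elsewhere. Apply Theorem 1 to it. ∎

## 6 Garbling Finite-State Formulas

By Lemma 4.3, we may assume that the formula has $O(s)$ leaves, depth $d=O(\log s)$, and an alphabet $\Sigma$ of constant size. Put $c=4|\Sigma|$, and fix an integer $k\ge1$.

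Cut the formula at depths $k,2k,\dots$ into *blocks*. A block has depth at most $k$ and at most $2^k$ *arguments*. Each argument is a leaf or the root of a lower block.

### 6.1 Testing One Block

Let $S=\Sigma^k$. Our memory consists of registers $z_0,\dots,z_{2^k}\in\mathbb F_2^S$ and one bit $y$. Its number of bits is
$$N=(2^k+1)|\Sigma|^k+1\le c^k.$$
All blocks use this same memory.

An *instruction* is a permutation of the $2^N$ memory states that is a public function of one input. A *program* is a sequence of instructions. Fixed permutations are absorbed into neighboring instructions and do not count toward the length.

A program *tests* a predicate $\varphi(x)$ if, from every initial memory state, its net effect is to add $\varphi(x)$ to $y$ and to leave the registers unchanged.

**Lemma 6.1.** Consider a block with argument values $\xi_1,\dots,\xi_K$ and output value $\xi$. Suppose that $\Pi_{j,a}$ tests $[\xi_j=a]$, for each $j$ and each $a\in\Sigma$. Then, for every $b\in\Sigma$, the predicate $[\xi=b]$ is tested by a program made of fixed permutations and four copies of each $\Pi_{j,a}$.

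*Proof.* Evaluate the block from left to right with a stack. Between arguments, the stack holds at most $k$ symbols, and its height is determined by the shape of the block. After padding, its contents form an element of $S$.

So there are a start state $s_0\in S$ and maps $\delta_{j,a}:S\to S$ such that $\xi$ is a fixed function of the final state
$$\delta_{K,\xi_K}\circ\cdots\circ\delta_{1,\xi_1}(s_0).$$
Let $S_b$ be the set of final states that give $b$. Let $A_{j,a}$ be the linear map on $\mathbb F_2^S$ that sends the basis vector of each state $p$ to that of $\delta_{j,a}(p)$.

*One step.* Let $G_{j,a}$ be the fixed permutation
$$z_j\leftarrow z_j+y\cdot A_{j,a}z_{j-1}.$$
Step $(j,a)$ runs $G_{j,a}$, then $\Pi_{j,a}$, then $G_{j,a}$ again. If $\xi_j\ne a$, the two updates cancel. If $\xi_j=a$, the bit $y$ flips between them, so exactly one of them takes effect. The net effect is then
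$$z_j\leftarrow z_j+A_{j,a}z_{j-1},\qquad y\leftarrow y+1.$$
In either case, the step is its own inverse.

*One pass.* The *forward pass* runs all steps in order of increasing $j$. It adds $K \bmod 2$ to $y$. It also applies to $z=(z_0,\dots,z_{2^k})$ a linear map $\Lambda$, which depends on the arguments but not on $y$. The *backward pass* runs the steps in reverse order, and undoes the forward pass.

Let $e$ be the register vector in which $z_0$ is the basis vector of $s_0$ and all other registers are zero. Register $K$ of $\Lambda e$ is the basis vector of the final state. Define $\lambda(z)=\sum_{p\in S_b}z_K[p]$. Then $\lambda(\Lambda e)=[\xi=b]$.

*The program.* Run the following sequence twice:
$$\text{forward pass};\qquad y\leftarrow y+\lambda(z);\qquad\text{backward pass};\qquad z\leftarrow z+e.$$
The registers return to their initial contents $z$. The total added to $y$ is
$$\lambda(\Lambda z)+\lambda(\Lambda(z+e))=\lambda(\Lambda e)=[\xi=b].$$
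There are four passes, and each contains one copy of each $\Pi_{j,a}$. ∎

### 6.2 Testing and Garbling the Whole Formula

**Lemma 6.2.** For every symbol $b$, the predicate that the formula outputs $b$ is tested by a program of length $O(s)\cdot c^{\lceil d/k\rceil}$.

*Proof.* For a leaf, a single instruction tests whether its value is $a$. Apply Lemma 6.1 to the blocks from the bottom up. A program for a block contains $4|\Sigma|=c$ programs for each of its arguments. Each leaf lies below at most $\lceil d/k\rceil$ blocks, so it contributes at most $c^{\lceil d/k\rceil}$ instructions. ∎

*Proof of Theorem 2.* Write the program of Lemma 6.2 as a product $\pi_1\cdots\pi_\ell$ in the symmetric group on the memory states. The product is the identity if the predicate is false, and the flip of $y$ if it is true.

We apply Kilian's randomization [Kil88]. Choose $g_1,\dots,g_{\ell-1}$ uniformly and independently from the group, and let $g_0$ and $g_\ell$ be the identity. Output
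$$g_{i-1}^{-1}\,\pi_i\,g_i\qquad(i=1,\dots,\ell).$$
Each element depends on a single input. The first $\ell-1$ elements are independent and uniform, and the product of all $\ell$ is $\pi_1\cdots\pi_\ell$. So this is a garbling of the predicate.

Do this independently for each $b\in Q$. The resulting $q$ bits determine the output of the formula and are determined by it, so together these garblings form a garbling of the formula.

It remains to choose $k$. Put
$$k=\max\Big\{1,\ \Big\lfloor\frac{\log\log s}{2\log c}\Big\rfloor\Big\}.$$
Then $N\le\max\{c,\sqrt{\log s}\}$, so one permutation takes $N2^N=2^{O(\sqrt{\log s})}$ bits. Also $c^{\lceil d/k\rceil}=2^{O(\log s/\log\log s)}$. Multiplying these two factors by $O(s)$ gives the stated size. ∎

Taking $k$ to be a large constant in Lemma 6.2 gives the following. For formulas over $\{+,\times\}$, this is due to Cleve [Cle91].

**Corollary 6.3.** Fix $q$ and $\varepsilon>0$. For every finite-state formula of size $s$ over $q$ symbols, whether the output equals a given symbol is decided by a permutation branching program of constant width and length $O(s^{1+\varepsilon})$.

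## 7 A Concrete Example: Circuits of Bounded Treewidth

The gates of a circuit may have unbounded fan-out, so unfolding it into a Boolean formula can be expensive. Theorem 2 lets us garble its dynamic program instead.

**Theorem 3.** Fix $w$. Consider a Boolean circuit with one output, $s$ nodes and gates of fan-in at most two, whose underlying graph has treewidth at most $w$. It has a garbling of $s\cdot2^{O(\log s/\log\log s)}$ bits.

*Proof.* Take a tree decomposition of width at most $w$ with $O(s)$ bags. Add to each bag the predecessors of its gates, and the output node. The result is still a tree decomposition, because each gate is adjacent to its predecessors. Its bags have at most $3w+4$ elements.

Each circuit node gives one constraint on the values of the nodes. An input node must equal its input, and a gate must equal its operation applied to its predecessors. By adding copies of bags, we may make the decomposition a full binary tree with $O(s)$ bags. We may also assign each constraint to its own leaf, whose bag contains the nodes it mentions.

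Define the *state* of a bag as a set of assignments to that bag. An assignment belongs to the state if it extends to the bags below while satisfying all constraints below. There are at most $2^{2^{3w+4}}$ states.

The state of a leaf is a function of at most one input. An assignment belongs to the state of an inner bag exactly when, for each child, it agrees on their common nodes with some member of the child's state. So the states are computed by a finite-state formula of size $O(s)$.

The constraints have a unique solution, so the state of the root determines the output bit. Let the root gate return only that bit, and apply Theorem 2. ∎

**Extensions and limits.** Proposition 5.1 gives quasi-linear size for arithmetic branching programs of polylogarithmic treewidth. It does not improve the quadratic bound for unrestricted branching programs. We do not know whether the factor $\log^2s$ in Theorem 1 is necessary. Theorem 2 is almost linear but not quasi-linear, and its constants grow rapidly with $q$. Whether every fixed finite basis admits polylogarithmic overhead remains open.

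## A Omitted Proofs

### Proof of Lemma 4.1

Start with the whole tree, which has no outer edges. Split each piece $P$ with at least two nodes as follows.

*Case 1: $P$ has at most three outer edges.* Choose a centroid of $P$, that is, a node whose removal leaves components of size at most $|P|/2$. There are at most three components, so the largest has at least $\lceil(|P|-1)/3\rceil\ge|P|/4$ nodes. Delete the edge that joins it to the centroid. Both resulting pieces have at most $3|P|/4$ nodes and at most four outer edges.

*Case 2: $P$ has four outer edges.* Consider the smallest subtree that contains these four edges. It has four leaves and maximum degree three. Hence it has exactly two nodes of degree three, and both lie in $P$. Delete an edge on the path between them. Each resulting piece keeps two of the old outer edges and gains one, so it has three.

No piece has more than four outer edges. Of any two consecutive splits along a branch of the schedule, at least one is in Case 1. The size therefore falls by a factor of at least $4/3$ every two levels, and the depth is $O(\log t)$. ∎
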